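# Apéry numbers, Legendre polynomials and their residues modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime and let $u_0,u_1,\ldots$ satisfy a linear recurrence of order $r\ge2$ with polynomial coefficients. A standard counting argument gives $\gg N^{1/(r+1)}$ residues modulo $p$ among $N\le p$ consecutive terms. Under explicit conditions on the coefficients we raise this to $N^{3/(3r+2)}$. For example, the first $p$ Apéry numbers occupy $\gg p^{3/8}$ residue classes, and so do the Legendre values $P_n(t)$ with $n<p$, uniformly for $t\not\equiv0,\pm1$. For large $p$ we also show that every residue class is a sum of eight Apéry numbers of index less than $p^4$.

## 1. Introduction

For $n\ge0$ the Apéry numbers and the generalized central trinomial coefficients are
$$A_n=\sum_{j=0}^n\binom nj^2\binom{n+j}j^2,\qquad T_n(b,c)=[y^0]\Big(y+b+\frac cy\Big)^n.$$
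The Legendre polynomials are $P_n(t)=T_n(t,(t^2-1)/4)$. Each of these sequences satisfies a recurrence
$$c_0(n)u_n+c_1(n)u_{n+1}+\cdots+c_r(n)u_{n+r}=0\tag{1.1}$$
with polynomial coefficients and $r=2$.

Let $p$ be a prime. How many residues modulo $p$ occur among the first $p$ terms of such a sequence? In 2006, Garaev, Luca and Shparlinski [GLS] studied these residues and proved that the Apéry numbers form an additive basis of finite order modulo every large prime; see also [LS]. The standard lower bound rests on the observation that $u_n,\ldots,u_{n+r}$ usually determine $n$ up to boundedly many choices. It has exponent $1/(r+1)$, which gives $p^{1/3}$ for $A_n$. For $r=1$ and $u_n=n!$, Hu [H] passed the exponent $1/2$ by incidence geometry. I know of no earlier improvement for $r\ge2$.

Let $k$ be an algebraic closure of $\mathbb F_p$. Throughout, $r\ge2$, $s\ge1$, and $c_0,\ldots,c_r\in k[x]$ have degree at most $s$, with $c_0c_r\ne0$. Put $R(x)=c_{r-1}(x+1)/c_r(x+1)$. We call (1.1) *nondegenerate* if each of the triples
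$$\{1,\ R,\ c_1/c_0\},\qquad\{1,\ R,\ c_r/c_0\}\tag{1.2}$$
is linearly independent over $k$. In examples this can be read off from the poles.

Suppose that (1.1) is nondegenerate, that $c_0,\ldots,c_r$ are linearly independent, and that $c_0(n)c_r(n)\ne0$ for $0\le n<N\le p$. We prove that every nonzero solution satisfies
$$\#\{u_0,u_1,\ldots,u_{N+r-1}\}\gg_{r,s}N^{3/(3r+2)}.\tag{1.3}$$
The same method gives, with absolute constants,
$$\#\{A_n\bmod p:n<p\}\gg p^{3/8},\tag{1.4}$$
$$\#\{P_n(t):n<p\}\gg p^{3/8}\qquad(p>2,\ t\in k,\ t\ne0,\pm1).\tag{1.5}$$
Thus the exponent $1/(r+1)$ can be improved in every order $r\ge2$. These bounds fall short of the expected order of magnitude $p$, which remains open.

Section 2 proves an incidence bound for one-parameter families of affine maps. In Section 3 we deduce (1.3). Section 4 treats particular sequences and sums of their terms, and ends with a conjecture.

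## 2. An incidence bound for families of affine maps

Let $\delta\ge1$. For $y=(y_1,y_2)^T$ put
$$\varphi_x(y)=\frac{A(x)y+t(x)}{a(x)}.$$
Here $A$ is a $2\times2$ matrix, $t$ is a vector and $a$ is a scalar, all with entries in $k[x]$ of degree at most $\delta$. We assume $q=a\det A\ne0$. Set
$$M=A/a,\qquad W(x,y)=M^{-1}\partial_x\varphi_x(y),\qquad \Delta(x,y)=\det(W,\partial_xW).$$
A point $y\in k^2$ is *good* if $\Delta(x,y)\ne0$ in $k(x)$. In that case $W(x,y)\ne0$, so $x\mapsto\varphi_x(y)$ is not constant.

We have
$$qW=\operatorname{adj}(A)\big(a(A'y+t')-a'(Ay+t)\big),\qquad
\varphi_x^{-1}(v)=\frac{\operatorname{adj}(A)(av-t)}{\det A}.\tag{2.1}$$
Hence
$$D=q\,\partial_x-qW\cdot\nabla_y$$
is a derivation of $k[x,y]$. It raises the degree in $x$ by at most $3\delta$ and does not raise the total degree in $y$.

Write $F^*(x,v)=F(x,\varphi_x^{-1}(v))$. The map $F\mapsto F^*$ is a degree-preserving isomorphism $k(x)[y]\to k(x)[v]$. By the chain rule,
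$$(DF)^*=q\,\partial_xF^*.\tag{2.2}$$

**Lemma 2.1.** *Let $C\subset k^2$ be an irreducible curve. There are at most $\delta^2$ good points $y$ such that $\varphi_x(y)\in C$ identically in $x$.*

*Proof.* Assume there is such a point. Then $C$ has a nonconstant parametrization of degree at most $\delta$, so its irreducible equation $g$ has degree at most $\delta$. The set
$$Y=\{y\in k^2:g(\varphi_x(y))=0\text{ in }k(x)\}$$
is defined by polynomials of degree at most $\delta$. By Bézout's theorem it has at most $\delta^2$ isolated points. It remains to show that an irreducible curve $B\subset Y$ contains no good point.

Let $h$ be an irreducible equation of $B$. For general $x$, the affine automorphism $\varphi_x$ maps $B$ onto $C$. Hence $g(\varphi_x(y))=\lambda(x)h(y)$ with $\lambda\in k(x)^\times$. By (2.2), $D$ annihilates the left side, so $\lambda W\cdot\nabla h=\lambda'h$. For $y\in B$ it follows that
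$$W\cdot\nabla h=\partial_xW\cdot\nabla h=0.$$
Thus $\Delta(x,y)=0$ at the smooth points of $B$, and therefore on all of $B$. $\square$

For finite sets $U,V\subset k^2$ define
$$I(U,V)=\#\{(n,y)\in\mathbb F_p\times U:\ q(n)\ne0,\ \varphi_n(y)\in V\}.$$

**Lemma 2.2.** *Let $F\in k[x,y]$ have degree at most $d$ in $x$ and total degree at most $E$ in $y$. Suppose that $F$ and $DF$ are coprime in $k(x)[y]$, and that $F^*(x,v)=0$ in $k(x)$ for every $v\in V$. If all points of $U$ are good, then*
$$I(U,V)\le(d+3\delta)|U|+3\delta E^2.$$

*Proof.* Fix $w\in U$ and put $\nu=I(\{w\},V)$. By (2.2), $(D^jF)^*(x,v)=0$ for all $j\ge0$ and $v\in V$. So the polynomial $D^jF(x,w)$ has at least $\nu$ zeros. Its degree is at most $d+3\delta j$, so it vanishes identically when $d+3\delta j<\nu$.

Suppose $\nu>d$, and let $J=J(w)$ be the largest such $j$. Then
$$\nu\le d+3\delta(J+1),\qquad J<\nu\le p.\tag{2.3}$$
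Let $\mathfrak m$ be the maximal ideal of $w$ in $k(x)[y]$. Put $\mathfrak a_0=k(x)[y]$ and
$$\mathfrak a_i=\{G:\ G,DG,\ldots,D^{i-1}G\in\mathfrak m\}\qquad(i\ge1).$$
By Leibniz's rule, $\mathfrak a_i$ is an ideal containing $\mathfrak m^i$. We have just shown that $F,DF\in\mathfrak a_J$.

Since $W(x,w)\ne0$, one of $y_1-w_1$ and $y_2-w_2$, say $z$, satisfies $Dz\notin\mathfrak m$. As
$$D^i(z^i)\equiv i!\,(Dz)^i\pmod{\mathfrak m},$$
we get $z^i\in\mathfrak a_i\setminus\mathfrak a_{i+1}$ for $i<p$. Hence $\mathfrak a_J$ has codimension at least $J$ over $k(x)$.

The ideals attached to different points $w$ are comaximal. The Chinese remainder theorem and Bézout's theorem now give
$$\sum_wJ(w)\le\dim_{k(x)}k(x)[y]/(F,DF)\le E^2.$$
Sum (2.3) over these $w$, and add at most $d$ for each remaining point of $U$. $\square$

**Theorem 2.1.** *Let $|U|,|V|\le m$, where $m\ge1$ and $68\delta^2m^{2/3}<p$. If all points of $U$ are good, then*
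$$I(U,V)\ll_\delta m^{4/3}.$$

*Proof.* Put $d=\lceil m^{1/3}\rceil$ and $E=8\delta d^2$. Then
$$d+2\delta E\le17\delta^2d^2<p.\tag{2.4}$$
Consider polynomials $F$ of degree at most $d$ in $x$ and total degree at most $E$ in $y$. They form a space of dimension greater than $dE^2/2\ge4\delta mE$. By (2.1), $(\det A)^EF^*(x,v)$ is a polynomial of degree at most $d+2\delta E$ in $x$. Requiring it to vanish for all $v\in V$ imposes at most
$$m(d+2\delta E+1)\le4\delta mE$$
linear conditions. So there is a nonzero solution $F$.

Replace $F$ by the product of its distinct irreducible factors that involve $y$. The vanishing conditions still hold. Write $F=F_1F_2$, where $F_2$ is the product of those factors $f$ for which $f\mid Df$. Partition $V=V_1\cup V_2$ so that $F_i^*(x,v)=0$ for $v\in V_i$.

Since $F_1$ is squarefree, $F_1$ and $DF_1$ are coprime in $k(x)[y]$. Lemma 2.2 gives
$$I(U,V_1)\le(d+3\delta)m+3\delta E^2.\tag{2.5}$$

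Now let $f$ be an irreducible factor of $F_2$. By (2.2) and comparison of degrees in $v$, we have $\partial_xf^*=\mu f^*$ for some $\mu\in k(x)$. So the ratio of any two nonzero coefficients of $f^*\in k(x)[v]$ has derivative zero. Such a ratio has degree less than $p$ by (2.4), and is therefore constant. Consequently
$$F_2^*(x,v)=\lambda(x)g(v),\qquad g\in k[v],\quad\deg g\le E.$$

Let $y\in U$. If $F_2(x,y)\ne0$ in $k[x]$, then $y$ contributes at most $d$ to $I(U,V_2)$. Otherwise $\varphi_x(y)$ lies identically on a component $C$ of the curve $g=0$. By Lemma 2.1, each component arises from at most $\delta^2$ points $y\in U$. Each of these contributes at most $\delta|V\cap C|$, because $x\mapsto\varphi_x(y)$ is nonconstant of degree at most $\delta$. By Bézout's theorem,
$$\sum_C|V\cap C|\le|V|+\sum_{C\ne C'}|C\cap C'|\le m+E^2.$$
Thus
$$I(U,V_2)\le dm+\delta^3(m+E^2).$$
Both this bound and (2.5) are $O_\delta(m^{4/3})$. $\square$

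**Remark 2.1.** The exponent $4/3$ is that of Szemerédi and Trotter [ST]. As I recall, Lewko [L] obtained it for points and lines in positive characteristic by the polynomial method. Theorem 2.1 is a variant for the curves $x\mapsto\varphi_x(y)$, and I do not claim that idea as new. The use of an auxiliary polynomial together with its derivatives goes back to Stepanov and, in incidence geometry, to Guth and Katz [GK].

## 3. General bounds for the number of values of $u_n$

Consider two consecutive instances of the recurrence:
$$\sum_{i=0}^rc_i(x)z_i=0,\qquad\sum_{i=0}^rc_i(x+1)z_{i+1}=0.\tag{3.1}$$
Fix $z_2,\ldots,z_{r-1}$; for $r=2$ there is nothing to fix. Then (3.1) defines an affine map
$$\varphi_x:(z_0,z_1)\longmapsto(z_r,z_{r+1}).$$
With $a_i=-c_i/c_r$, its linear part is
$$M=\begin{pmatrix}a_0(x)&a_1(x)\\-R(x)a_0(x)&a_0(x+1)-R(x)a_1(x)\end{pmatrix}.\tag{3.2}$$
This family has the form considered in Section 2, with $a=c_r(x)c_r(x+1)$ and $\delta=2s$. Since $\det M=a_0(x)a_0(x+1)$, we have $q(n)\ne0$ exactly when $c_0c_r$ vanishes at neither $n$ nor $n+1$. The expression $\Delta$ is now a quadratic form in $z_0,\ldots,z_{r-1}$ over $k(x)$.

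**Lemma 3.1.** *Suppose that (1.1) is nondegenerate and $p>6s$. There is a nonzero quadratic form $Q\in k[z_0,\ldots,z_{r-1}]$ with the following property: if $Q(z_0,\ldots,z_{r-1})\ne0$, then $(z_0,z_1)$ is good for the family determined by $z_2,\ldots,z_{r-1}$.*

*Proof.* It suffices to prove $\Delta\ne0$. We may then clear denominators and take for $Q$ a nonzero coefficient of a power of $x$.

Suppose $\Delta=0$ and put $B=M^{-1}M'$. Setting $z_2=\cdots=z_{r-1}=0$ gives $\det(By,B'y)=0$ for every $y\in k^2$. We shall repeatedly use the fact that a rational function of degree at most $3\delta<p$ with zero derivative is constant. In particular, $B(x)y$ stays on a line through the origin that does not depend on $x$. Hence
$$\det\big(B(\alpha)y,B(\beta)y\big)=0\tag{3.3}$$
for all $y\in k^2$ and all $\alpha,\beta\in k$ at which $B$ is defined.

First suppose that some $L=B(\alpha)$ is invertible. By (3.3), every nonzero vector is an eigenvector of $L^{-1}B(\beta)$. So $B=\psi(x)L$ for a scalar function $\psi$.

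If $L$ is scalar, then $M$ is a scalar function times a constant matrix. If $L$ is not scalar, then
$$(MLM^{-1})'=M(BL-LB)M^{-1}=0,$$
so $ML=L_1M$ for a constant matrix $L_1$. The solutions $X$ of $XL=L_1X$ form a two-dimensional space defined over $k$.

In both cases the entries of $M$ span at most two dimensions over $k$. But $a_0,a_1,Ra_0$ are linearly independent, by the first triple in (1.2). This is a contradiction.

Now suppose that every $B(\alpha)$ has rank at most one. By (3.3), the nonzero ones have the same image. So $\ell B=0$ for a nonzero constant row $\ell=(\ell_1,\ell_2)$. Then $(\ell M^{-1})'=-\ell BM^{-1}=0$, and $\ell M^{-1}=(\lambda_1,\lambda_2)$ is a nonzero constant row. The first column of (3.2) gives
$$\lambda_1-\lambda_2R+\ell_1c_r/c_0=0.$$
This contradicts the independence of the second triple in (1.2). $\square$

**Theorem 3.1.** *Suppose that (1.1) is nondegenerate. Let $S\subset k$ have $K\ge1$ elements, with $272s^2K^{4/3}<p$. The number of tuples $(n,z_0,\ldots,z_{r+1})\in\mathbb F_p\times S^{r+2}$ such that*

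(i) *$c_0c_r$ vanishes at neither $n$ nor $n+1$,*

(ii) *the equations (3.1) hold at $x=n$,*

(iii) *$\sum_{i=0}^rc_i(x)z_i$ is not the zero polynomial,*

*is $O_s(K^{r+2/3})$.*

*Proof.* Let $Q$ be as in Lemma 3.1. First count the tuples with $Q(z_0,\ldots,z_{r-1})\ne0$. For each of the $K^{r-2}$ choices of $z_2,\ldots,z_{r-1}$, apply Theorem 2.1 with $m=K^2$, $V=S^2$ and $U$ the set of good points of $S^2$. This gives $O_s(K^{r-2}K^{8/3})$ tuples.

A nonzero polynomial of degree two has at most $2K^{r-1}$ zeros in $S^r$. For each zero of $Q$ there are $K$ choices of $z_r$, and then at most $s$ choices of $n$ by (ii) and (iii). Finally $z_{r+1}$ is determined by (i) and (ii). This accounts for at most $2sK^r$ further tuples. $\square$

**Theorem 3.2.** *Suppose that (1.1) is nondegenerate and $2\le N\le p$. Let $u_0,\ldots,u_{N+r-1}\in k$ satisfy (1.1), with $c_0(n)c_r(n)\ne0$, for $0\le n<N$. Let $T$ be the number of $n\in\{0,\ldots,N-2\}$ for which*
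$$\sum_{i=0}^rc_i(x)u_{n+i}\ne0\quad\text{in }k[x].\tag{3.4}$$
*Then*
$$\#\{u_0,\ldots,u_{N+r-1}\}\gg_{r,s}T^{3/(3r+2)}.$$

*Proof.* Let $S$ be the set of values and $K=|S|$. If $272s^2K^{4/3}\ge p$, then $K\gg_sp^{3/4}$, which suffices. Otherwise each of the $T$ indices gives a tuple $(n,u_n,\ldots,u_{n+r+1})$ counted in Theorem 3.1. Hence $T\ll_sK^{r+2/3}$. $\square$

**Corollary 3.1.** *In Theorem 3.2, suppose also that $c_0,\ldots,c_r$ are linearly independent and that the $u_n$ are not all zero. Then (1.3) holds.*

*Proof.* The recurrence can be solved in both directions, so no $r$ consecutive terms vanish. Hence (3.4) always holds and $T=N-1$. $\square$

**Remark 3.1.** Translating $x$ gives the same results on any interval of indices. For $r=2$, the exponent $8/3$ in Theorem 3.1 is that of the four-variable Elekes–Szabó theorem, proved over $\mathbb C$ by Raz, Sharir and de Zeeuw [RSZ].

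## 4. Residues of $A_n$ and $T_n(b,c)$ modulo $p$

**Lemma 4.1.** *Let $p>5$. Let $u_n=A_n\bmod p$, or let $u_n=T_n(b,c)$ with $b,c\in k$ and $bc(b^2-4c)\ne0$. Then $u_n$ satisfies a nondegenerate recurrence with $r=2$, $s\le3$, and $c_0(n)c_2(n)\ne0$ for $0\le n\le p-3$. Of any two consecutive indices in this range, at least one satisfies (3.4).*

*Proof.* Put $\beta(x)=(2x+1)(17x^2+17x+5)$ and $e=b^2-4c$. The classical recurrences have coefficients
$$(c_0,c_1,c_2)=\begin{cases}\big((x+1)^3,\ -\beta(x+1),\ (x+2)^3\big)&\text{for }A_n,\\[2pt]\big(e(x+1),\ -b(2x+3),\ x+2\big)&\text{for }T_n(b,c).\end{cases}$$
Note that $\beta(0)=5$ and $\beta(-1)=-5$. In both cases $R$ has a pole at $-3$, whereas $c_1/c_0$ and $c_2/c_0$ are regular at $-3$ and have a pole at $-1$. So both triples in (1.2) are independent. Since $u_0=1$, no two consecutive terms among $u_0,\ldots,u_{p-1}$ vanish.

For $A_n$, the identity
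$$\beta(x)-5(x+1)^3=29x^3+36x^2+12x$$
shows that $c_0,c_1,c_2$ are independent. Thus (3.4) always holds.

For $T_n(b,c)$, suppose that (3.4) fails at $n$. Putting $x=-1$ and $x=-2$ gives
$$u_{n+2}=bu_{n+1},\qquad eu_n=bu_{n+1}.$$
If it also fails at $n+1$, then $eu_{n+1}=bu_{n+2}=b^2u_{n+1}$. As $c\ne0$, this forces $u_{n+1}=u_{n+2}=0$, which is impossible. $\square$

**Theorem 4.1.** *For the sequences of Lemma 4.1 and $1\le N\le p$,*
$$\#\{u_n:0\le n<N\}\gg N^{3/8},$$
*with an absolute implied constant.*

*Proof.* We may assume $N\ge6$. Apply Theorem 3.2 with $N-2$ in place of $N$. By Lemma 4.1, $T\ge(N-4)/2$. $\square$

Taking $N=p$ gives (1.4), and taking $(b,c)=(t,(t^2-1)/4)$ gives (1.5). The choices $(1,1)$ and $(3,2)$ give the same bound for the central trinomial coefficients and the central Delannoy numbers.

**Theorem 4.2.** *Let $u_n$ be as in Lemma 4.1, with $b,c\in\mathbb F_p$ in the second case. Put $S_j=\{u_n:0\le n<p^j\}$. Then*
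$$|S_{j+1}|\gg(p|S_j|)^{3/8}\qquad(j\ge0),$$
*with an absolute implied constant. In particular, $|S_2|\gg p^{33/64}$.*

*Proof.* Both sequences have the Lucas property
$$u_{mp+i}=u_mu_i\qquad(m\ge0,\ 0\le i<p).\tag{4.1}$$
For $A_n$ this is Gessel's theorem [G]. For $T_n(b,c)$ it follows from $(y+b+c/y)^p=y^p+b+c/y^p$; see [K].

Let $0\le n\le p-4$ satisfy (3.4), and let $\lambda\in S_j\setminus\{0\}$. By (4.1), the tuple
$$(n,\lambda u_n,\lambda u_{n+1},\lambda u_{n+2},\lambda u_{n+3})$$
satisfies (i)–(iii) of Theorem 3.1 with $S=S_{j+1}$. Distinct pairs $(n,\lambda)$ give distinct tuples. By Lemma 4.1, and since $1\in S_j$, there are $\gg p|S_j|$ of them.

So either $p|S_j|\ll|S_{j+1}|^{8/3}$, or the size condition of Theorem 3.1 fails. In the latter case $|S_{j+1}|\gg p^{3/4}\ge(p|S_j|)^{3/8}$. Starting from $S_0=\{1\}$, two steps give the exponent $33/64$. $\square$

**Corollary 4.1.** *There is an absolute constant $p_0$ such that, for $p>p_0$ and each sequence in Theorem 4.2, every element of $\mathbb F_p$ has the form*
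$$u_{n_1}+\cdots+u_{n_8},\qquad0\le n_1,\ldots,n_8<p^4.$$

*Proof.* By a theorem of Glibichuk and Rudnev [GR], if $X,Y\subset\mathbb F_p$ and $|X||Y|>2p$, then every element of $\mathbb F_p$ is a sum of eight products $xy$ with $x\in X$ and $y\in Y$. Since $33/64>1/2$, this applies to $X=Y=S_2$ for large $p$. By (4.1), these products belong to $S_4$. $\square$

For an example of order three, take the Apéry-like sequence of level $11$ (see [C]). It begins $1,4,28,268,\ldots$ and satisfies
$$(n+1)^3C_{n+1}=2(2n+1)(5n^2+5n+2)C_n-8n(7n^2+1)C_{n-1}+22n(n-1)(2n-1)C_{n-2}.$$
Here the counting argument has exponent $1/4$.

**Theorem 4.3.** *For primes $p>11$,*
$$\#\{C_n\bmod p:0\le n<p\}\gg p^{3/11}.$$

*Proof.* Put $n=x+2$ to obtain (1.1) with $r=s=3$. Then $R$ has a pole at $-4$. The functions $c_1/c_0$ and $c_3/c_0$ are regular at $-4$ and have a pole at $-1$. So the recurrence is nondegenerate. The coefficient matrix of the four cubics
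$$(n+1)^3,\quad(2n+1)(5n^2+5n+2),\quad n(7n^2+1),\quad n(n-1)(2n-1)$$
has determinant $\pm84$, so the $c_i$ are independent. Finally $c_0c_3$ has no zero in $0\le x<(p-3)/2$. Apply Corollary 3.1 with $N=(p-3)/2$. $\square$

The symmetry $A_{p-1-n}\equiv A_n\pmod p$ suggests comparing the first $p$ Apéry numbers with about $p/2$ random residues. The following conjecture rests only on this heuristic.

**Conjecture 4.1.** *As $p\to\infty$,*
$$\#\{A_n\bmod p:0\le n<p\}=(1-e^{-1/2}+o(1))\,p.$$

## References

The preprints [H] and [L] are cited from memory, and no proof above depends on them.

[C] S. Cooper, *Apéry-like sequences defined by four-term recurrence relations*, arXiv:2302.00757.

[G] I. Gessel, *Some congruences for Apéry numbers*, J. Number Theory 14 (1982), 362–368.

[GK] L. Guth and N. H. Katz, *Algebraic methods in discrete analogs of the Kakeya problem*, Adv. Math. 225 (2010), 2828–2839.

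[GLS] M. Z. Garaev, F. Luca and I. E. Shparlinski, *Catalan and Apéry numbers in residue classes*, J. Combin. Theory Ser. A 113 (2006), 851–865.

[GR] A. Glibichuk and M. Rudnev, *On additive properties of product sets in an arbitrary finite field*, J. Anal. Math. 108 (2009), 159–170.

[H] X. Hu, *Factorial residues modulo a prime: beyond the square-root bound*, preprint, 2026.

[K] N. Kohen, *Density and symmetry in the generalized Motzkin numbers mod $p$*, arXiv:2411.03681.

[L] M. Lewko, *A Szemerédi–Trotter theorem in arbitrary fields*, preprint, 2026.

[LS] F. Luca and I. E. Shparlinski, *Arithmetic properties of Apéry numbers*, J. London Math. Soc. 78 (2008), 545–562.

[RSZ] O. E. Raz, M. Sharir and F. de Zeeuw, *The Elekes–Szabó theorem in four dimensions*, Israel J. Math. 227 (2018), 663–690.

[ST] E. Szemerédi and W. T. Trotter, *Extremal problems in discrete geometry*, Combinatorica 3 (1983), 381–392.
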